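# Kazhdan's count of Katz extensions without division algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazhdan showed that the formal degree attached to an irreducible representation of the Weil group of $\mathbb F_q((t))$ is a weighted count of its extensions to $\mathbb G_m$ that are tame and indecomposable at infinity. His proof transfers the problem to a global division algebra. We give a direct proof on $GL_n$. The Jacquet–Langlands correspondence is replaced by elementary properties of one explicit function on $GL_n(\mathbb F_q)$.

## 1. Introduction

Let $k=\mathbb F_q$, $E=k(t)$ and $F=E_0=k((t))$. Identify $E_\infty$ with $F$ by $t^{-1}\mapsto t$. Fix a prime $l\nmid q$ and an isomorphism $\overline{\mathbb Q}_l\cong\mathbb C$. Let $\mathcal G$ be the Weil group of the maximal extension of $E$ that is unramified outside $\{0,\infty\}$ and tame at $\infty$. Let $\mathcal G_0,\mathcal G_\infty$ be the local Weil groups.

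The local Langlands correspondence attaches to an $n$-dimensional $l$-adic representation $\tau$ of a local Weil group an irreducible representation $\pi(\tau)$ of $GL_n(F)$. It is essentially square-integrable exactly when $\tau$ is indecomposable. As usual, this refers to the Frobenius semisimplification of $\tau$. In that case put
$$r(\tau)=d(\pi(\tau))/d(\mathrm{St}),$$
where $d$ is the formal degree and $\mathrm{St}$ is the Steinberg representation.

**Theorem** (Kazhdan [K, Theorem 1.2]). *Let $\rho_0$ be an irreducible $n$-dimensional $\overline{\mathbb Q}_l$-representation of $\mathcal G_0$. Let $A(\rho_0)$ be the set of classes of representations $\rho$ of $\mathcal G$ whose restriction to $\mathcal G_0$ is equivalent to $\rho_0$ and whose restriction $\rho_\infty$ to $\mathcal G_\infty$ is indecomposable. Then*
$$\sum_{\rho\in A(\rho_0)}r(\rho_\infty)=r(\rho_0).$$

### Previous work

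Katz [Ka] constructed a distinguished extension of $\rho_0$ to $\mathcal G$. The only proof of the counting theorem that I know is Kazhdan's. After applying Lafforgue's correspondence, it passes to a division algebra $D$ over $E$ ramified at $0$ and $\infty$, and uses:

1. the global Jacquet–Langlands correspondence between $GL_n$ and $D^\times$;
2. multiplicity one and strong multiplicity one for $D^\times$;
3. the local Jacquet–Langlands correspondence, with its matching of formal degrees and dimensions;
4. a class number one theorem for $D$ [HK, Lemma 7.4].

The deduction from these results is short, and the work lies in the results themselves. The correspondences are proved by comparing trace formulas [DKV]. In characteristic $p$, items 1 and 2 are proved in full in [BR], using Lafforgue's truncated trace formula and the local transfer of unitary representations.

### What is new

We prove the theorem for all $n$, $q$ and $\rho_0$ without invoking any of items 1–4. As in [K], the Langlands correspondence translates the problem into one about cusp forms. After that we need only classical facts about $GL_n$. We quote no trace formula, use no truncation, Eisenstein series or theory of types, and compute no covolume or individual formal degree.

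We define a function $Q$ on $GL_n(k)$ and prove two identities. Proposition A says that the trace of $Q$ is exactly the weight in the theorem, up to the factor $d(\mathrm{St})$. Proposition B says that the trace $S(f)$ of the automorphic operator $f\otimes Q$ is $f(1)$. For a normalized matrix coefficient $f$ of $\pi(\rho_0)$, the proof is then
$$d(\pi(\rho_0))=f(1)=S(f)=\sum_\Pi\operatorname{tr}\Pi_\infty(Q)=\sum_{\rho\in A(\rho_0)}d(\pi(\rho_\infty)).$$

### Sources of the ideas

The function $Q$ is modelled on Laumon's very cuspidal version [Lau] of Kottwitz's Euler–Poincaré function, with parahoric subgroups replaced by their pro-unipotent radicals. Laumon also uses cuspidality to make a kernel integrable. Gross [G] uses Euler–Poincaré functions for related counts.

Proposition A(b) is a case of the Schneider–Stuhler formula for formal degrees [SS, M], and the cancellation behind it appears in [MS, BKV]. Proposition B uses a form of the Selberg principle and Howe's description of unipotent distributions [Ho]. We prove directly what we need from these sources.

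## 2. Notation and quoted results

Put
$$\mathcal O=k[[t]],\quad K=GL_n(\mathcal O),\quad K_m=1+t^mM_n(\mathcal O),\quad H=K/K_1=GL_n(k).$$
Let $G=GL_n(F)/t^{\mathbb Z}$, with $\operatorname{vol}K=1$. Its centre is compact, and formal degrees are taken on $G$. We identify $G^0=\{g\in GL_n(F):|\det g|=1\}$ with its open image in $G$.

Call $f\in C_c^\infty(G)$ **cuspidal** if
$$\int_N f(pu)\,du=0$$
for every proper parabolic subgroup $P$, with unipotent radical $N$, and every $p\in P$. We use the same definition on $H$, with sums. The condition is imposed only for $p\in P$, so it is weaker than being a cusp form. Matrix coefficients of supercuspidal representations satisfy the stronger condition $\int_Nf(xuy)\,du=0$ for all $x,y\in G$.

Besides Schur orthogonality and the Iwasawa and Birkhoff decompositions, we quote the following.

**(L) The Langlands correspondence** [Laf, VI.9 and VII.5]. Irreducible $n$-dimensional $l$-adic representations $\rho$ of the Weil group of $E$, almost everywhere unramified and with determinant of finite order, correspond bijectively to cuspidal automorphic representations $\Pi$ of $GL_n(\mathbb A)$ with central character of finite order. One has $\Pi_s=\pi(\rho_s)$ at every place $s$. Locally, $\tau$ is irreducible, unramified or tame if and only if $\pi(\tau)$ is supercuspidal, has a nonzero $K$-fixed vector, or has a nonzero $K_1$-fixed vector, respectively. For the last equivalence see [ABPS].

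**(C) Cusp forms** [Ha, Sh]. Let $a$ be an idele of nonzero degree. The cusp forms of a fixed level on $GL_n(E)\backslash GL_n(\mathbb A)/a^{\mathbb Z}$ form a finite-dimensional space of compactly supported functions. The space of all cusp forms is a multiplicity-free direct sum of irreducible representations, whose local components are generic.

**(Z) Generic representations** [Z, 9.3 and 9.7]. An irreducible generic representation of $GL_n(F)$ is either essentially square-integrable or parabolically induced from an irreducible representation of a proper Levi subgroup.

**(F) Frobenius descent** [B, §1.5]. A homogeneous $G$-space carries at most one invariant distribution, up to scalars. Let $M\subset G$ be closed and unimodular. Let $Y\to G/M$ be a continuous equivariant map of locally compact totally disconnected spaces, with fibre $Y'$ over the base point. Then every invariant distribution on $Y$ has the form
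$$f\longmapsto\int_{G/M}S'\bigl(y\mapsto f(g\cdot y)\bigr)\,dg$$
for an $M$-invariant distribution $S'$ on $Y'$.

## 3. The test function

Let $V=k^n$. For a flag $\mathcal F=(0=V_0\subsetneq\dots\subsetneq V_e=V)$, write $e(\mathcal F)=e$ and
$$N_{\mathcal F}=\{u:(u-1)V_i\subset V_{i-1}\text{ for all }i\},\qquad \nu_{\mathcal F}=\frac{\mathbf 1_{N_{\mathcal F}}}{|N_{\mathcal F}|}.$$
Define
$$Q=|H|\sum_{\mathcal F}\frac{(-1)^{e(\mathcal F)-1}}{e(\mathcal F)}\,\nu_{\mathcal F}.\tag{1}$$
This is a real class function on $H$, supported on unipotent elements.

**Lemma.** *The function $Q$ is cuspidal, and*
$$\frac1{|H|}\sum_{h\in H}Q(h)^2=Q(1)\neq0.\tag{2}$$

*Proof.* For $m\ge1$, let $Z_V(m)$ be the sum of $\nu_{\mathcal F}$ over all filtrations $0=V_0\subset\dots\subset V_m=V$, with repetitions allowed. Deleting repetitions gives
$$Z_V(m)=\sum_{\text{flags }\mathcal F}\binom m{e(\mathcal F)}\nu_{\mathcal F}.$$
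So $Z_V$ is a polynomial in $m$, with $Z_V(0)=0$ and $Q=|H|\,Z_V'(0)$.

It suffices to check cuspidality for maximal parabolic subgroups. Let $P$ be the stabilizer of a subspace $0\ne W\ne V$. For a function $\phi$ on $H$, put $\phi_P(pN)=\sum_{u\in N}\phi(pu)$. This is a function on $P/N=GL(W)\times GL(V/W)$.

Fix $m$-step filtrations $\mathcal F'$ of $W$ and $\mathcal F''$ of $V/W$, with graded dimensions $a_i$ and $b_i$. Put $c=\sum_{i>j}a_ib_j$. Any filtration $\mathcal F$ inducing them is their direct sum for a suitable complement of $W$. Since $N$ is transitive on complements, these $\mathcal F$ form one $N$-orbit. The stabilizer consists of the filtration-preserving maps $V/W\to W$, so the orbit has $q^c$ elements.

In block form, $N_{\mathcal F}\cap P$ has index $q^c$ in $N_{\mathcal F}$ and maps onto $N_{\mathcal F'}\times N_{\mathcal F''}$. Hence $(\nu_{\mathcal F})_P=q^{-c}\nu_{\mathcal F'}\otimes\nu_{\mathcal F''}$. Summing gives
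$$Z_V(m)_P=Z_W(m)\otimes Z_{V/W}(m).$$
The right side is divisible by $m^2$, so $Q_P=0$.

For (2), expand one factor $Q$ by (1). By cuspidality only the flag $0\subset V$ contributes, and it gives $Q(1)$. Finally $Q\ne0$, because a regular unipotent element lies in exactly one $N_{\mathcal F}$. ∎

We also write $Q$ for its inflation to $K$, extended by zero to $G$. This function is again cuspidal. Indeed, if $pN$ meets $K$, we may assume $p\in P\cap K$. The integral over $N$ is then a multiple of the corresponding sum in $H$.

## 4. The local identity

**Proposition A.** *Let $\pi$ be an irreducible representation of $G$.*

*(a) If $\pi$ is parabolically induced from a proper Levi subgroup, then $\operatorname{tr}\pi(Q)=0$.*

*(b) If $\pi$ is square-integrable and $\pi^{K_1}\ne0$, then $\operatorname{tr}\pi(Q)=d(\pi)$.*

*Proof.* (a) Let $\pi$ be induced from the standard parabolic subgroup $P$. Since $G=PK$, the $H$-module $\pi^{K_1}$ is induced from a representation of $P(k)$ that is trivial on $N(k)$. If $\theta$ is the character of that representation, the Lemma gives
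$$\operatorname{tr}\pi(Q)=|P(k)|^{-1}\sum_{p\in P(k)}Q(p)\theta(p)=0.$$

(b) A *chain* is a nonempty set $\sigma$ of lattices in $F^n$ that is totally ordered by inclusion and stable under $t^{\mathbb Z}$. Let $e(\sigma)$ be its number of homothety classes. Put
$$U_\sigma=\{1+x: x\text{ maps each member of }\sigma\text{ into the next smaller one}\}.$$
Let $p_\sigma$ be the orthogonal projection onto $\pi^{U_\sigma}$. Write $L=\mathcal O^n$ and $o=t^{\mathbb Z}L$, so that $U_o=K_1$.

Chains having $L$ as a member correspond to flags $\mathcal F$ in $L/tL$, and $U_\sigma$ is the preimage of $N_{\mathcal F}$. Thus
$$\operatorname{tr}\pi(Q)=\sum_{\sigma\ni L}\frac{(-1)^{e(\sigma)-1}}{e(\sigma)}\dim\pi^{U_\sigma}.$$
Choose a unit vector $v\in\pi^{K_1}$. Schur orthogonality, summed over an orthonormal basis of $\pi^{U_\sigma}$, gives
$$\dim\pi^{U_\sigma}=d(\pi)\int_G\|p_{g\sigma}v\|^2\,dg.$$
Now $G/K$ is the set of homothety classes of lattices, and a chain $\sigma$ contains $e(\sigma)$ of them. Therefore
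$$\operatorname{tr}\pi(Q)=d(\pi)\sum_{\text{all }\sigma}(-1)^{e(\sigma)-1}\|p_\sigma v\|^2.\tag{3}$$
The same calculation without signs shows that the sum converges absolutely. The term $\sigma=o$ equals $1$. We cancel the others in pairs.

*The pairing.* Let $\sigma\neq o$. Let $B$ be its largest member that does not contain $L$, and let $A$ be the next larger member. Put $C=B+L$, so that $B\subsetneq C\subset A$. If $C\ne A$, adjoin the class of $C$ to $\sigma$. If $C=A$, delete that class.

In the second case $B\ne tA$, since otherwise Nakayama's lemma gives $A=L$ and $\sigma=o$. So $B$ is not deleted. In both cases the new chain has the same $B$ and $C$, and it is not $o$. We have defined an involution on the chains $\sigma\ne o$ that changes $e(\sigma)$ by one.

*Paired terms cancel.* Suppose $\sigma'$ is obtained from $\sigma$ by adjoining $C$. The action on $A/B$ gives a homomorphism $U_{\sigma'}\to\operatorname{Hom}(A/C,C/B)$ with kernel $U_\sigma$. We claim that $U_{\sigma'}\cap K_1$ maps onto the target.

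Choose a basis $w_1,\dots,w_n$ of $A$ such that $tw_1,\dots,tw_s,w_{s+1},\dots,w_n$ is a basis of $C$. Given $\bar x:A/C\to C/B$, choose $xw_i\in L$ lifting $\bar xw_i$ for $i\le s$, and set $xw_i=0$ for $i>s$. Then
$$xA\subset L\subset C,\qquad xL\subset xC\subset tL\subset tA.$$
Hence $1+x\in U_{\sigma'}\cap K_1$, which proves the claim.

It follows that $U_{\sigma'}=U_\sigma(U_{\sigma'}\cap K_1)$. Since $K_1$ fixes $v$, we get $p_{\sigma'}v=p_\sigma v$. So the sum in (3) equals $1$. ∎

## 5. The global identity

Let $\Gamma=GL_n(k[t^{-1}])$. It is a discrete subgroup of $G^0$, with $\Gamma\cap K=H$. Setting $t^{-1}=0$ gives a homomorphism $\gamma\mapsto\gamma(\infty)$ from $\Gamma$ to $H$. For $f\in C_c^\infty(G)$, put
$$\Phi_f(g)=\sum_{\gamma\in\Gamma}Q(\gamma(\infty))\,f(g^{-1}\gamma g),\qquad S(f)=\int_{\Gamma\backslash G}\Phi_f(g)\,dg.$$

**Proposition B.** *For every $f$, the function $\Phi_f$ has compact support on $\Gamma\backslash G$. If $f$ is cuspidal, then $S(f)=f(1)$.*

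*Proof.* We first prove compact support and show that $S(Q)=Q(1)$. We then show that $S(f)=cf(1)$ for all cuspidal $f$, with $c$ independent of $f$. Taking $f=Q$ gives $c=1$, by (2).

**Step 1: compact support and the value at $Q$.** Choose $m\ge1$ such that $f$ is right $K_m$-invariant and $G^0\cap\operatorname{supp}f\subset t^{1-m}M_n(\mathcal O)$. By the Birkhoff decomposition, every point of $\Gamma\backslash G$ has a representative
$$g=\operatorname{diag}(t^{a_1},\dots,t^{a_n})\,\kappa,\qquad 0=a_1\le\dots\le a_n,\quad\kappa\in K.$$
The $(i,j)$ entry of $\kappa g^{-1}\gamma g\kappa^{-1}$ is $t^{a_j-a_i}\gamma_{ij}$.

Suppose $a_{s+1}-a_s\ge m$ for some $s$. Let $P=MN$ be the upper block triangular subgroup of type $(s,n-s)$. Nonzero elements of $k[t^{-1}]$ have valuation at most $0$, so only $\gamma\in\Gamma\cap P$ contribute to $\Phi_f(g)$. Also $g^{-1}N(k)g\subset K_m$. Each coset $\gamma N(k)\subset\Gamma\cap P$ therefore contributes
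$$f(g^{-1}\gamma g)\sum_{u\in N(k)}Q(\gamma(\infty)u)=0.$$
Only finitely many sequences $(a_i)$ remain, which proves compact support. Substituting $g\mapsto gh$ now shows that $S$ is a conjugation-invariant distribution on $G$.

For $f=Q$ we can take $m=1$. Then $\Phi_Q$ is supported on $\Gamma\backslash\Gamma K$, which has volume $1/|H|$, and its value there is $\sum_{h\in H}Q(h)^2$. By (2), $S(Q)=Q(1)$.

**Step 2: splitting by characteristic polynomial.** Let $Y_\chi\subset G^0$ be the set of matrices with characteristic polynomial $\chi$. If $Q(\gamma(\infty))\ne0$, then $\gamma(\infty)$ is unipotent. The characteristic polynomial of $\gamma$ then satisfies
$$\chi\in k[t^{-1}][T],\qquad\chi\equiv(T-1)^n\pmod{t^{-1}},\qquad\chi(0)\in k^\times.$$
Such polynomials form a closed discrete set. So $S$ is a locally finite sum of invariant distributions $S_\chi$ on the corresponding sets $Y_\chi$. From now on, $f$ is cuspidal.

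**Step 3: if $\chi\ne(T-1)^n$, then $S_\chi(f)=0$.** Some coefficient of $\chi$ is nonconstant, hence not in $\mathcal O$. So $\chi$ has a root of absolute value greater than $1$. Since $|\chi(0)|=1$, it also has a root of absolute value less than $1$. The roots of an irreducible polynomial over $F$ all have the same absolute value. Thus $\chi=\chi_1\chi_2$ with $\chi_1,\chi_2\in F[T]$ monic, nonconstant and coprime.

Let $P=MN$ have type $(\deg\chi_1,\deg\chi_2)$. The map $y\mapsto(\ker\chi_1(y),\ker\chi_2(y))$ is a continuous equivariant map $Y_\chi\to G/M$. Its fibre $Y'$ consists of the matrices $y=\operatorname{diag}(y_1,y_2)$ where $y_i$ has characteristic polynomial $\chi_i$. By (F) and $G=KNM$,
$$S_\chi(f)=\int_K S'\Bigl(y\mapsto\int_Nf(\kappa uyu^{-1}\kappa^{-1})\,du\Bigr)\,d\kappa.$$
In block coordinates on $N$, the map $u\mapsto y^{-1}uyu^{-1}$ is $X\mapsto y_1^{-1}Xy_2-X$. It is a linear automorphism, because $\chi_1$ and $\chi_2$ are coprime. In particular the integrand has compact support in $(\kappa,u,y)$, which justifies the order of integration. The inner integral is a multiple of $\int_Nf(\kappa yu\kappa^{-1})\,du$, which is zero.

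**Step 4: if $\chi=(T-1)^n$, then $S_\chi(f)=cf(1)$.** Here $Y_\chi$ is the set of unipotent matrices. It is stratified by conjugacy classes, one for each partition of $n$. By (F), the space of invariant distributions on it has dimension at most the number of partitions.

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, let $N_\lambda$ be the unipotent radical of the standard parabolic subgroup with these block sizes. Put
$$\mu_\lambda(\phi)=\int_K\int_{N_\lambda}\phi(\kappa u\kappa^{-1})\,du\,d\kappa.$$
By the Iwasawa decomposition, this positive measure is $G$-invariant. Its support is the union of the conjugates of $N_\lambda$.

Every $u\in N_\lambda$ satisfies $\dim\ker(u-1)^j\ge\lambda_1+\dots+\lambda_j$ for all $j$. Equality holds for an element $u_\lambda$ such that $u_\lambda-1$ maps each block after the first injectively into the preceding block. So $u_\lambda$ lies in $\operatorname{supp}\mu_\lambda$, and it lies in $\operatorname{supp}\mu_\eta$ only if $\eta\le\lambda$ in the dominance order. By this triangularity the $\mu_\lambda$ are linearly independent. Hence they form a basis of the invariant distributions on $Y_\chi$.

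Now $\mu_{(n)}(f)=f(1)$, while $\mu_\lambda(f)=0$ for $\lambda\ne(n)$ by cuspidality. Thus $S(f)=cf(1)$, where $c$ is the coefficient of $\mu_{(n)}$ in $S_{(T-1)^n}$. ∎

## 6. Proof of the theorem

**Translation to cusp forms.** Twisting by a character of the quotient $\mathbb Z$ of $\mathcal G$ changes neither side of the theorem. So we may assume that the supercuspidal representation $\pi=\pi(\rho_0)$ is trivial on the scalar $t$. It is then a representation of $G$.

Let $a$ be the idele equal to $t$ at $0$ and to $1$ elsewhere. Let $\mathcal C$ be the set of cuspidal automorphic representations $\Pi$ that are unramified outside $\{0,\infty\}$ and satisfy
$$\Pi_0\cong\pi,\qquad\Pi_\infty^{K_1}\ne0.$$
Their central characters are trivial on $a$, and so have finite order. The same holds for the determinants of extensions of $\rho_0$ to $\mathcal G$, viewed as idele class characters. These extensions are irreducible because $\rho_0$ is. Hence (L) identifies $\mathcal C$ with the set of all such extensions.

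The principal idele $t$ is a unit outside $\{0,\infty\}$, so each $\Pi_\infty$ is also a representation of $G$. The subset $A(\rho_0)$ corresponds to those $\Pi$ for which $\Pi_\infty$ is square-integrable. For all other $\Pi\in\mathcal C$, the component $\Pi_\infty$ is properly induced, by (C) and (Z). Proposition A gives
$$\sum_{\Pi\in\mathcal C}\operatorname{tr}\Pi_\infty(Q)=\sum_{\rho\in A(\rho_0)}d(\pi(\rho_\infty)).\tag{4}$$
Both sums are finite by (C).

**One trace, computed twice.** Since $k[t^{-1}]$ is a principal ideal domain,
$$GL_n(E)\backslash GL_n(\mathbb A)\Big/\Bigl(a^{\mathbb Z}\,K_{1,\infty}\prod_{s\ne0,\infty}GL_n(\mathcal O_s)\Bigr)=\Gamma\backslash(G\times H).$$
Here $K_{1,\infty}$ is the copy of $K_1$ at $\infty$, and $\Gamma$ is embedded by $\gamma\mapsto(\gamma,\gamma(\infty))$. Give $H$ total mass $1$.

Choose a smooth unit vector $v\in\pi$ and put
$$f(g)=d(\pi)\,\overline{\langle\pi(g)v,v\rangle}.$$
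Let $R$ be the operator by which $f\otimes Q$ acts, through right translation, on locally constant functions on $\Gamma\backslash(G\times H)$. Its image consists of cusp forms, because $\int_Nf(xuy)\,du=0$ for the unipotent radical $N$ of every proper parabolic subgroup.

By Schur orthogonality, $f$ has trace $1$ on $\pi$ and acts as zero on every other irreducible unitary representation of $G$. So by multiplicity one, $\operatorname{tr}R$ is the left side of (4).

On the other hand, $R$ has kernel
$$\sum_{\gamma\in\Gamma}f(g^{-1}\gamma g')\,Q(h^{-1}\gamma(\infty)h'),$$
whose value on the diagonal is $\Phi_f(g)$. Choose $m$ such that $f$ is $K_m$-bi-invariant. Then $R$ is a matrix indexed by the discrete set $\Gamma\backslash(G\times H)/K_m$. Its columns are cusp forms of a fixed level, so by (C) it has only finitely many nonzero rows. Its trace is therefore the sum of its diagonal entries, which is $S(f)$. By Proposition B,
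$$\operatorname{tr}R=S(f)=f(1)=d(\pi).$$
Comparing with (4) and dividing by $d(\mathrm{St})$ proves the theorem. ∎
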